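\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^{n}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}_{\theta,\Phi}}
\newcommand{\CP}{C^{\theta}_{\Phi}}
\newcommand{\WP}{W^{1,\Phi}_{\rm loc}}
\newcommand{\data}{\texttt{data}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
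\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Removable sets under fully anisotropic growth]
{A characterization of removable sets\\ for elliptic equations with fully anisotropic Musielak--Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 35J70, 31C45, 35B60}
\keywords{Anisotropic growth, Hausdorff measures, Measure data problems, Musielak--Orlicz spaces, Removable sets}

\begin{document}

\begin{abstract}
We prove Carleson's removability theorem, in both directions and for every H\"older exponent $\theta\in(0,1)$, for quasilinear elliptic equations whose growth depends on the position and on the direction of the gradient. For each uniformly monotone operator with doubling growth and suitably continuous dependence on the position, a closed set is removable for intrinsically $\theta$-H\"older solutions if and only if an explicit Hausdorff measure of the set vanishes. This measure is built on the polar bodies of the sublevel sets of the growth function. We also characterize the non-negative measure data whose bounded solutions have this regularity. No relation is imposed between the extreme rates of growth and the dimension, so the results cover equations that have unbounded energy solutions.
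\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Objectives}
We determine which closed sets can carry singularities of H\"older continuous solutions to
\begin{equation}\label{eq:main}
-\diver A(x,Du)=0\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\rn$, $n\ge2$, is a bounded open set. The growth of $A$ is governed by a convex function $\Phi(x,\xi)$ of the whole vector $\xi$, and not only of its length. This is the fully anisotropic Musielak--Orlicz setting of \cite{CGSW}. It contains the variable exponent, Orlicz and double phase equations, together with
\begin{equation}\label{eq:model}
-\sum_{i=1}^n\partial_i\big(a_i(x)|\partial_iu|^{p_i(x)-2}\partial_iu\big)=0
\end{equation}
and equations whose growth does not split along coordinate axes.

{\em Removability.} Carleson \cite{Ca} proved that a closed set $E$ is removable for $\theta$-H\"older harmonic functions, $0<\theta<1$, exactly when $\mathcal H^{n-2+\theta}(E)=0$. Kilpel\"ainen and Zhong \cite{KZ} obtained the same equivalence for the $p$-Laplacian, with dimension $n-p+\theta(p-1)$. Nonstandard growth was treated in \cite{Ly} for variable exponents, in \cite{CL} for Orlicz functions and in \cite{CDF} for double phase problems. Chlebicka and Karppinen \cite{CK} unified and sharpened the sufficient conditions found there. They showed that, for isotropic growth $\vp(x,|\xi|)$, the null sets of the Hausdorff measure generated by
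\begin{equation}\label{eq:CKgauge}
B_r\longmapsto r^{-\theta}\int_{B_r}\vp(x,r^{\theta-1})\dd x
\end{equation}
are removable. They did not prove that this condition is necessary.

The proofs in \cite{KZ,CK} rest on local boundedness and the weak Harnack inequality. For anisotropic growth this route is closed. Energy solutions can be unbounded if the rates of growth in different directions are far apart \cite{Gi,Ma}, and balls are no longer adapted to the equation. Lipschitz bounds for bounded solutions are available for orthotropic models \cite{BB,BBL}. The anisotropic removability results known to us concern points or smooth manifolds under restrictions on the exponents, see e.g.\ \cite{NSS}. We know of no earlier characterization of Carleson type, even for \eqref{eq:model} with $a_i\equiv1$ and distinct constant exponents.

\subsection*{Main results}
Let $\Phi:\Omega\times\rn\to[0,\infty)$ and $A:\Omega\times\rn\to\rn$ be measurable in the first variable and continuous in the second. Let $\Phi(x,\cdot)$ be convex and even, with $\Phi(x,0)=0$. We fix $L\ge1$ and \emph{arbitrary} $1<p\le q<\infty$. For all $x\in\Omega$ and $\xi,z\in\rn$ we assume non-degeneracy and doubling,
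\begin{gather}
L^{-1}\le\Phi(x,\xi)\le L\quad\text{if }|\xi|=1,\label{eq:A0}\\
L^{-1}\tau^p\Phi(x,\xi)\le\Phi(x,\tau\xi)\le L\tau^q\Phi(x,\xi)\quad\text{if }\tau\ge1,\label{eq:pq}
\end{gather}
as well as coercivity and growth,
\begin{equation}\label{eq:growth}
A(x,\xi)\cdot\xi\ge L^{-1}\Phi(x,\xi),\qquad |A(x,\xi)\cdot z|\le L\big(\Phi(x,\xi)+\Phi(x,z)\big).
\end{equation}
The operator is uniformly monotone: for each $\ve>0$ there is $\kappa(\ve)>0$ such that
\begin{equation}\label{eq:mono}
\Phi(x,\xi-z)\le\ve\big(\Phi(x,\xi)+\Phi(x,z)\big)+\kappa(\ve)\big(A(x,\xi)-A(x,z)\big)\cdot(\xi-z).
\end{equation}
No differentiability is required. For $s>0$ and $y\in\rn$ we put
\[
\lambda(x,s):=\max_{|\xi|\le s}\Phi(x,\xi),\qquad K(x,s):=\{\xi:\Phi(x,\xi)\le\lambda(x,s)\},\qquad
\nr{y}_{x,s}:=\max_{\xi\in K(x,s)}\xi\cdot y .
\]
Thus $K(x,s)$ is the sublevel set of $\Phi(x,\cdot)$ with inradius $s$, and the unit ball of the norm $\nr{\cdot}_{x,s}$ is its polar body. The dependence on $x$ is controlled by an anisotropic version of the vanishing (A1) condition of H\"ast\"o and Ok \cite{HO}. For each $R\ge1$ there is a function $\omega_R$, with $\omega_R(s)\to0$ as $s\to\infty$, such that
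\begin{equation}\label{eq:VA1}
\big|\big(A(x,\xi)-A(y,\xi)\big)\cdot z\big|\le\omega_R(s)\lambda(x,s)
\quad\text{if } s\ge1,\ \ |x-y|\le R/s,\ \ \xi,z\in K(x,s).
\end{equation}
This is trivially true when $A$ does not depend on $x$.

Fix $\theta\in(0,1)$. The \emph{intrinsic balls} and their \emph{gauge} are
\begin{equation}\label{eq:Q}
Q(x,r):=\big\{y\in\rn:\nr{y-x}_{x,r^{\theta-1}}<r^\theta\big\},\qquad
\cJ(x,r):=r^{-\theta}\lambda(x,r^{\theta-1})\,|Q(x,r)|.
\end{equation}
The \emph{intrinsic Hausdorff measure} is $\cH:=\lim_{\delta\to0}\cH^\delta$, where
\[
\cH^\delta(E):=\inf\Big\{\sum_i\cJ(x_i,r_i):\ E\subset\bigcup_iQ(x_i,r_i),\ x_i\in\Omega,\ r_i\le\delta\Big\}.
\]
We write $u\in\CP(\Omega)$ if for each compact $Z\subset\Omega$ there are $c,r_0>0$ such that
\[
|u(y)-u(x)|\le c\,r^\theta\quad\text{for } x\in Z,\ \ r\le r_0,\ \ y\in Q(x,r).
\]
The space $\WP$ consists of the functions $u\in W^{1,1}_{\rm loc}$ with $\Phi(\cdot,Du)\in L^1_{\rm loc}$. A \emph{solution} in an open set $U$ is a distributional solution that belongs to $\WP(U)$. A relatively closed set $E\subset\Omega$ is \emph{removable for $\CP$} if every $u\in\CP(\Omega)$ that is a solution to \eqref{eq:main} in $\Omega\setminus E$ is a solution in $\Omega$.

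\begin{theorem}\label{T1}
Assume \eqref{eq:A0}--\eqref{eq:VA1} and let $0<\theta<1$. A relatively closed set $E\subset\Omega$ is removable for $\CP$ if and only if $\cH(E)=0$.
\end{theorem}

The equivalence holds for each individual operator. In particular, all operators satisfying our assumptions with the same $\Phi$ have the same removable sets. The necessity comes from a sharp estimate for the problem
\begin{equation}\label{eq:mu}
-\diver A(x,Du)=\mu,
\end{equation}
which also yields our second result.

\begin{theorem}\label{T2}
Assume \eqref{eq:A0}--\eqref{eq:VA1} and let $0<\theta<1$. Let $u$ be a locally bounded solution to \eqref{eq:mu} in $\Omega$, where $\mu$ is a non-negative Radon measure. Then $u$ has a representative in $\CP(\Omega)$ if and only if for each compact $Z\subset\Omega$ there are $M,r_0>0$ such that
\begin{equation}\label{eq:frost}
|\mu|\big(Q(x,r)\big)\le M\cJ(x,r)\quad\text{for }x\in Z,\ \ 0<r\le r_0.
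\end{equation}
The `if' part holds for signed measures as well.
\end{theorem}

For the $p$-Laplacian this criterion is in \cite{KZ}. For isotropic Orlicz growth see \cite{CGZ}.

\subsection*{Special cases}

\subsubsection*{Isotropic Musielak--Orlicz growth}
If $\Phi(x,\xi)=\vp(x,|\xi|)$, then $Q(x,r)=B_r(x)$ and $\CP(\Omega)=C^{0,\theta}_{\rm loc}(\Omega)$. By Lemma~\ref{lem:comp}, $\cJ$ is comparable to \eqref{eq:CKgauge} for small $r$. So under \eqref{eq:mono} and \eqref{eq:VA1} the condition of \cite{CK} is also necessary, for every $\theta\in(0,1)$. This applies to the following operators, possibly with a uniformly continuous coefficient bounded away from zero:
\begin{itemize}
\item[--] the Orlicz Laplacian, if $p-1\le t\vp''(t)/\vp'(t)\le q-1$;
\item[--] the $p(x)$-Laplacian, if $1<\inf p\le\sup p<\infty$ and $|p(x)-p(y)|\log\frac1{|x-y|}\to0$ uniformly as $|x-y|\to0$;
\item[--] the double phase operator with $\vp(x,t)=t^p+a(x)t^q$, if $0\le a\in C^{0,\alpha}$ and $q<p+\alpha$.
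\end{itemize}

\subsubsection*{The anisotropic $p$-Laplacian}
Let $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$ with $1<p_1\le\dots\le p_n$. Then $\lambda(s)\approx s^{p_n}$ and $\nr{y}_{s}\approx\max_is^{p_n/p_i}|y_i|$ for $s\ge1$. Put
\[
b_i:=\theta+(1-\theta)\frac{p_n}{p_i},\qquad \varrho(x,y):=\max_i|x_i-y_i|^{1/b_i},\qquad
d_\theta:=(n-1)\theta+(1-\theta)p_n\Big(\sum_{i=1}^n\frac1{p_i}-1\Big).
\]
The set $Q(x,r)$ is comparable to the box with sides $r^{b_i}$, and $\cJ(x,r)\approx r^{d_\theta}$. Theorem~\ref{T1} takes the following form.

\begin{corollary}
Consider \eqref{eq:model} with constant exponents $1<p_1\le\dots\le p_n<\infty$ and uniformly continuous coefficients $a_i\ge L^{-1}$. If $d_\theta>0$, then $E$ is removable for solutions that locally satisfy $|u(x)-u(y)|\le c\varrho(x,y)^\theta$ if and only if its $d_\theta$-dimensional Hausdorff measure in the metric $\varrho$ is zero. If $d_\theta\le0$, only the empty set is removable.
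\end{corollary}

For equal exponents $d_\theta=n-p+\theta(p-1)$. In general, removability depends on the orientation of the set. For $(p_1,p_2,p_3)=(2,2,4)$ we have $b=(2-\theta,2-\theta,1)$ and $d_\theta=1+\theta$. A segment parallel to the $x_3$-axis is then removable for every $\theta$. A segment parallel to the $x_1$-axis is removable exactly when $\theta>1/2$.

\subsubsection*{Fully anisotropic growth}
Let $L_1,\dots,L_k$ be any linear maps on $\rn$ whose kernels have trivial intersection. Let $\Phi(x,\xi)=\sum_i\vp_i(x,|L_i\xi|)$, where $\vp_i(x,0)=0$, $\vp_i(x,1)\approx1$ and $p-1\le t\vp_i''/\vp_i'\le q-1$. Then $A=D_\xi\Phi$ satisfies \eqref{eq:A0}--\eqref{eq:mono}. Condition \eqref{eq:VA1} holds, for instance, if each $\vp_i$ is either independent of $x$ or equal to $a_i(x)t^{p_i(x)}$, with coefficient and exponent as in the isotropic case above. This includes \eqref{eq:model}.

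\subsection*{Methods and remarks on the hypotheses}
We estimate how far a solution is from being $1$-Lipschitz for the norm $\nr{\cdot}_{x,s}$, and show that this defect is $O(s^{-\theta/(1-\theta)})$. The proof is a blow-up argument in the spirit of Simon \cite{Si}. Conditions \eqref{eq:pq}--\eqref{eq:mono} are invariant under linear changes of variables, so the critical intrinsic ball can be made round however eccentric it is. The limit is identified by Minty's method \cite{Mi}.

The Harnack inequality is replaced by a Liouville theorem, Proposition~\ref{prop:liou}. We compare an entire solution with its translate and count the unit cubes that meet a superlevel set of the difference. As in De Giorgi's method, we then raise the level. Each step gains a factor $1/R$ in the ball of radius $R$. That ball meets only $O(R^n)$ cubes, so none is left after $n+1$ steps. No Sobolev exponent enters, which is why $q/p$ can be arbitrary.

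The sufficiency in Theorem~\ref{T1} is proved with a multiscale variant of Serrin's test functions \cite{Se}, without an obstacle problem. The underlying Proposition~\ref{prop:suff} needs neither monotonicity nor any continuity in $x$, and it holds for systems. It contains the removability theorem of \cite{CK}, see Remark~\ref{rem:CK}.

Let us state the limits of the results. The necessity is proved under \eqref{eq:mono} and \eqref{eq:VA1}, which are not assumed in \cite{CK}. Theorem~\ref{T2} fails for merely measurable coefficients \cite{Me}, and it fails without boundedness \cite{Gi,Ma}, in both cases already for $\mu=0$. Theorem~\ref{T1} fails at $\theta=1$ even for the Laplacian, because Garnett's set \cite{Ga} has positive length and is removable for Lipschitz harmonic functions in the plane. For anisotropic $\Phi$ the characterization concerns the intrinsic class. It is related to the Euclidean classes by $C^{0,\theta}_{\rm loc}\subset\CP\subset C^{0,\alpha}_{\rm loc}$ with $\alpha=\theta p/(\theta p+(1-\theta)q)$, as follows from \eqref{eq:eucl}.

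\subsection*{Organization}
Section~\ref{sec:prelim} collects properties of $\Phi$. Section~\ref{sec:haus} develops the geometry of intrinsic balls. Section~\ref{sec:meas} treats the measure data problem and proves Theorem~\ref{T2}. Theorem~\ref{T1} is proved in Section~\ref{sec:rem}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Unless stated otherwise, \eqref{eq:A0}--\eqref{eq:VA1} are in force. We abbreviate
\[
\data:=\big(n,p,q,L,\theta,\kappa(\cdot),(\omega_R)_{R\ge1}\big),\qquad \gamma:=\frac{\theta}{1-\theta}.
\]
If $s=r^{\theta-1}$ and $r\le1$, then $s^{-\gamma}=r^\theta$ and $r\le1/s$. The letter $c\ge1$ denotes a constant that may change from line to line, and $a\approx b$ means $b/c\le a\le cb$. Balls without a specified centre are centred at the origin. The standard mollification of $w$ at scale $\delta$ is $w_\delta$.

\subsection{Anisotropic Musielak--Orlicz functions}
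We record some direct consequences of \eqref{eq:A0}--\eqref{eq:growth}. Those involving $A$ follow by rescaling $z$ in \eqref{eq:growth}. For $0<\beta\le1$,
\begin{gather}
c^{-1}|\xi|^p-c\le\Phi(x,\xi)\le c(1+|\xi|^q),\qquad |A(x,\xi)|^{q'}\le c(1+\Phi(x,\xi)),\label{eq:crude}\\
|\xi|\le\beta+c(\beta)\Phi(x,\xi),\label{eq:small}\\
|A(x,\xi)\cdot z|\le\beta\Phi(x,\xi)+c\beta^{1-q}\Phi(x,z),\qquad
|A(x,\xi)\cdot z|\le c(\beta)\Phi(x,\xi)+\beta\Phi(x,z).\label{eq:young}
\end{gather}
Also $A(x,0)=0$ and $\Phi(x,\xi)>0$ for $\xi\ne0$. Taking $\ve$ small in \eqref{eq:mono} shows that $A(x,\cdot)$ is monotone. The function $\lambda(x,\cdot)$ is a convex increasing bijection of $(0,\infty)$.

\begin{lemma}\label{lem:scale}
Let $0<s'\le s$ and $\Lambda:=\lambda(x,s)/\lambda(x,s')$. Then
\begin{equation}\label{eq:scale}
c^{-1}(s/s')^p\le\Lambda\le c(s/s')^q,\qquad
c^{-1}\Lambda^{1/q}\nr{y}_{x,s'}\le\nr{y}_{x,s}\le c\Lambda^{1/p}\nr{y}_{x,s'}.
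\end{equation}
Moreover,
\begin{equation}\label{eq:eucl}
s|y|\le\nr{y}_{x,s}\ \text{ for }s>0,\qquad \nr{y}_{x,s}\le c\lambda(x,s)^{1/p}|y|\le cs^{q/p}|y|\ \text{ for }s\ge1.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\Lambda$ follow from \eqref{eq:pq}. If $\xi\in\partial K(x,s')$ and $\tau\xi\in\partial K(x,s)$ with $\tau\ge1$, then $L^{-1}\tau^p\le\Lambda\le L\tau^q$. This compares the two bodies, and hence their support functions. Finally, $\overline B_s\subset K(x,s)$, while for $s\ge1$ each $\xi\in K(x,s)$ satisfies $|\xi|^p\le c\lambda(x,s)$ by \eqref{eq:crude} and \eqref{eq:A0}.
\end{proof}

\begin{lemma}\label{lem:comp}
For each $R\ge1$ there is $s_R=s_R(\data,R)\ge1$ with the following property. If $s\ge s_R$ and $x,y\in\Omega$ satisfy $|x-y|\le R/s$, then
\begin{gather}
\Phi(y,\xi)\approx\Phi(x,\xi)\quad\text{whenever }\lambda(x,s_R)\le\Phi(x,\xi)\le\lambda(x,s),\label{eq:comp1}\\
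\lambda(y,s)\approx\lambda(x,s),\qquad \nr{\cdot}_{y,s}\approx\nr{\cdot}_{x,s}.\label{eq:comp2}
\end{gather}
The implied constants depend only on $L$, and not on $R$.
\end{lemma}

\begin{proof}
Choose $s_R$ so that $\omega_R\le1/(2L)$ on $[s_R,\infty)$. For $\xi$ as in \eqref{eq:comp1} we have $\Phi(x,\xi)=\lambda(x,s')$ with $s_R\le s'\le s$. By \eqref{eq:VA1} at the level $s'$,
\[
|A(y,\xi)\cdot\xi-A(x,\xi)\cdot\xi|\le\Phi(x,\xi)/(2L).
\]
Since $\Phi/L\le A\cdot\xi\le2L\Phi$ at both points, \eqref{eq:comp1} follows. In particular $\Phi(y,\cdot)\approx\lambda(x,s)$ on $\partial K(x,s)$. The ball $\overline B_s$ lies in $K(x,s)$ and touches its boundary, so $\lambda(y,s)\approx\lambda(x,s)$. Convexity now gives $c^{-1}K(x,s)\subset K(y,s)\subset cK(x,s)$.
\end{proof}

\subsection{Functional setting}
We need approximation by smooth functions only for bounded functions. For general results of this kind see \cite{BC}.

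\begin{lemma}\label{lem:dens}
Let $U\subset\Omega$ be open and let $w\in\WP(U)$ be locally bounded. Then, for every $U'\Subset U$, we have $\int_{U'}\Phi(x,Dw_\delta-Dw)\dd x\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
There is $R\ge1$ such that $|Dw_\delta|\le R/\delta$ in $U'$ for small $\delta$. Fix $x\in U'$ and put $\xi_0:=Dw_\delta(x)$. Suppose that $\Phi(x,\xi_0)=\lambda(x,s)$ with $s\ge s_R$. Necessarily $s\le R/\delta$. Choose $b\in\rn$ with $b\cdot\xi_0=1$ and $b\cdot\xi\le1$ on $K(x,s)$.

If $b\cdot\xi\ge1/2$, then $2\xi=\tau\xi'$ with $\xi'\in\partial K(x,s)$ and $\tau\ge2b\cdot\xi\ge1$. For $|y-x|\le\delta$, convexity and \eqref{eq:comp1} give $\Phi(y,2\xi)\ge\tau\lambda(x,s)/c$. Hence
\[
b\cdot\xi\le\frac12+c\,\frac{\Phi(y,\xi)}{\Phi(x,\xi_0)}\quad\text{for all }\xi\in\rn .
\]
Insert $\xi=Dw(y)$ and average against the mollifier. This gives $\Phi(x,\xi_0)\le c(\Phi(\cdot,Dw))_\delta(x)$. Taking the remaining case into account, we get
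\[
\Phi(\cdot,Dw_\delta)\le cs_R^q+c\big(\Phi(\cdot,Dw)\big)_\delta\quad\text{in }U'.
\]
The right-hand side converges in $L^1(U')$ and $Dw_\delta\to Dw$ a.e., so Vitali's theorem applies.
\end{proof}

\begin{remark}\label{rem:test}
By Lemma~\ref{lem:dens} and \eqref{eq:young}, a solution to \eqref{eq:mu} in $U$ can be tested with every continuous, compactly supported function from $\WP(U)$.
\end{remark}

\section{Intrinsic balls and intrinsic Hausdorff measures}\label{sec:haus}

\subsection{Geometry of intrinsic balls}
The set $Q(x,r)$ is open, convex and symmetric about $x$. It increases with $r$ and lies in $B_r(x)$. By \eqref{eq:Q} and Lemma~\ref{lem:scale}, for $\tau\ge1$,
\begin{equation}\label{eq:doub}
\big\{y:\nr{y-x}_{x,r^{\theta-1}}<\tau r^\theta\big\}\subset Q(x,\tau^{1/\theta}r),\qquad \cJ(x,\tau r)\le c(\tau)\cJ(x,r).
\end{equation}

\begin{lemma}\label{lem:geom}
There are $r_*\in(0,1]$ and $c_1\ge1$, depending on $\data$, such that for $r\le r_*$ the following holds.
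\begin{itemize}
\item[(i)] If $r'\le r$ and $Q(y,r')$ meets $Q(x,r)$, then $Q(y,r')\subset Q(x,c_1r)$.
\item[(ii)] If $B_{2r}(x)\Subset\Omega$, there is a Lipschitz function $0\le\eta\le1$, equal to $1$ on $Q(x,r)$ and compactly supported in $\Omega\cap Q(x,3^{1/\theta}r)$, such that
\[
\int_\Omega\big(r^{-\theta}\Phi(y,r^\theta D\eta)+|D\eta|\big)\dd y\le c\cJ(x,r).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=r^{\theta-1}$, and take $r_*$ so small that $s\ge s_2$. In (i) we have $|x-y|\le2r\le2/s$. By \eqref{eq:comp2} and the triangle inequality, $\nr{w-x}_{x,s}<cr^\theta$ for all $w\in Q(y,r)$. Now use \eqref{eq:doub}.

In (ii) put $\eta(y):=\min\{1,(2-r^{-\theta}\nr{y-x}_{x,s})_+\}$. The gradient of a support function lies in the corresponding body, so $r^\theta D\eta\in K(x,s)$ a.e. By \eqref{eq:comp1} and \eqref{eq:small}, both $\Phi(y,r^\theta D\eta)$ and $r^\theta|D\eta|$ are at most $c\lambda(x,s)$. The support of $\eta$ has measure $2^n|Q(x,r)|$.
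\end{proof}

\subsection{Measures of intrinsic growth}
We call a signed measure $\mu$ with compact support in $\Omega$ \emph{$(M,r_0)$-admissible} if \eqref{eq:frost} holds with $Z=\supp\mu$. If $\mu$ is admissible and $|\tilde\mu|\le|\mu|$, then $\tilde\mu$ is admissible with the same constants.

\begin{lemma}\label{lem:cover}
Let $\mu$ be $(M,r_0)$-admissible. Let $x\in\Omega$, $R\ge1$ and $s\ge\max\{s_R,r_0^{\theta-1}\}$. If $G$ is an open convex set with
\[
\{y:\nr{y}_{x,s}<s^{-\gamma}/R\}\subset G\subset B_{R/s},
\]
then $|\mu|(x+G)\le c(\data,R)Ms^\gamma\lambda(x,s)|G|$.
\end{lemma}

\begin{proof}
Let $s=r^{\theta-1}$ and $P:=Q(x,r)-x$, so that $P\subset RG$. By \eqref{eq:comp2} there is $a=a(L)\in(0,1)$ such that $y+aP\subset Q(y,r)$ and $\cJ(y,r)\le c\cJ(x,r)$ for $y\in\Omega\cap(x+G)$. Take a maximal set of points $y_i\in\supp\mu\cap(x+G)$ with $\nr{y_i-y_k}_{x,s}\ge ar^\theta$ for $i\ne k$. The sets $Q(y_i,r)$ cover $\supp\mu\cap(x+G)$. The sets $y_i+\frac a2P$ are disjoint and lie in $x+(1+R)G$, so there are at most $c(R)|G|/|P|$ of them. It remains to sum \eqref{eq:frost} over $i$.
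\end{proof}

Next comes Frostman's lemma. We follow Howroyd's argument \cite{Ho}.

\begin{lemma}\label{lem:frostman}
If $Z\subset\Omega$ is compact and $\cH(Z)>0$, then $Z$ supports a non-zero, non-negative measure that is $(1,r_0)$-admissible for some $r_0>0$.
\end{lemma}

\begin{proof}
Choose $\delta\le r_*$ with $\cH^\delta(Z)>0$ and let $r_0:=\delta/c_1$. For $f\in C(Z)$ put
\[
\pi(f):=\inf\Big\{\sum_ia_i\cJ(x_i,r_i):\ \sum_ia_i\mathbf 1_{Q(x_i,r_i)}\ge f\text{ on }Z\Big\},
\]
where the sums are finite, $a_i\ge0$, $x_i\in\Omega$ and $r_i\le r_0$. This functional is finite and sublinear, and it vanishes on non-positive functions.

We claim that $\pi(1)>0$. It suffices to consider rational weights $a_i=k_i/k$. List $Q(x_i,r_i)$ exactly $k_i$ times, so that each point of $Z$ is covered at least $k$ times. Select a disjoint subfamily greedily, in order of decreasing $r_i$. By Lemma~\ref{lem:geom}(i), the selected sets cover $Z$ once $r_i$ is replaced by $c_1r_i$. After we remove them from the list, each point of $Z$ is still covered at least $k-1$ times. Doing this $k$ times and using \eqref{eq:doub}, we get $k\cH^\delta(Z)\le c\sum_ik_i\cJ(x_i,r_i)$. The claim follows.

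By the Hahn--Banach theorem there is a linear functional $\ell\le\pi$ on $C(Z)$ with $\ell(1)=\pi(1)$. It is positive, hence given by a measure $\mu\ne0$. Since $Q(x,r)$ is open, $\ell\le\pi$ implies $\mu(Q(x,r))\le\cJ(x,r)$ for $r\le r_0$.
\end{proof}

\section{The measure data problem}\label{sec:meas}

\subsection{A Liouville theorem}

\begin{proposition}\label{prop:liou}
Let $\Psi:\rn\to[0,\infty)$ be convex and even, vanish only at $0$, and satisfy $\Psi(2\xi)\le c\Psi(\xi)$. Let $v\in W^{1,1}_{\rm loc}(\rn)$ and $F\in L^1_{\rm loc}(\rn;\rn)$ have the following properties.
\begin{itemize}
\item[(a)] $|v(x)-v(y)|\le\varpi(|x-y|)$ for all $x,y$, where $\varpi$ is non-decreasing, $\varpi(0+)=0$, and $\varpi(\tau)/\tau\to0$ as $\tau\to\infty$.
\item[(b)] $\sup_{x\in\rn}\int_{B_1(x)}(\Psi(Dv)+|F|)\dd y<\infty$.
\item[(c)] $F\cdot D\phi$ is integrable and has integral zero whenever $\phi\in W^{1,1}(\rn)$ has compact support and $\Psi(D\phi)\in L^1$.
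\item[(d)] For all $x,y$ outside a null set and all $\ve>0$,
\begin{multline*}
\Psi(Dv(x)-Dv(y))\le\ve\big(\Psi(Dv(x))+\Psi(Dv(y))\big)\\
+\kappa(\ve)(F(x)-F(y))\cdot(Dv(x)-Dv(y)).
\end{multline*}
\end{itemize}
Then $v$ is constant.
\end{proposition}

\begin{proof}
Suppose not. Then for some $h\in\rn$ and $\delta>0$ the function $w:=v(\cdot+h)-v$ exceeds $(n+2)\delta$ at some point. By (a), $w$ is bounded and uniformly continuous. Put $H:=F(\cdot+h)-F$. By (d), $H\cdot Dw\ge0$ a.e. Below, constants may depend on $v,F,\Psi,h,\delta$, but not on $x$, $k$ or $R$.

\smallskip
\noindent\textit{Step 1: a lower bound.} We claim that there are $\ell,c_0>0$ such that
\begin{equation}\label{eq:lower}
\int_{B_\ell(x)\cap\{w>k\}}H\cdot Dw\dd y\ge c_0\qquad\text{if }k\ge\delta\text{ and }w(x)>k+\delta .
\end{equation}
Fix an integer $l$ with $\varpi(l|h|)\le l\delta/2$, and let $\ell:=l|h|+1$. Since
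\[
\sum_{i=0}^{l-1}w(x+ih)=v(x+lh)-v(x)\le l\delta/2,
\]
one of the points $x'=x+ih$ has $w(x')\le\delta/2$. Fix $\rho\in(0,1)$ with $2\varpi(\rho)\le\delta/2$. Then $f:=(w-k)_+$ is at least $\delta/2$ on $B_\rho(x)$ and vanishes on $B_\rho(x')$. By Poincar\'e's inequality, $\int_{B_\ell(x)}|Df|$ is bounded below by a positive constant. We have $|\xi|\le\beta+c(\beta)\Psi(\xi)$ for each $\beta>0$, so the same is true of
\[
\int_{B_\ell(x)}\Psi(Df)\dd y=\int_{B_\ell(x)\cap\{w>k\}}\Psi(Dw)\dd y.
\]
Now apply (d) with $\ve$ small, and bound the term containing $\ve$ by (b). This proves \eqref{eq:lower}.

\smallskip
\noindent\textit{Step 2: counting cubes.} Let $\mathcal N(k,R)$ be the number of cubes $z+[0,1)^n$, $z\in\mathbb Z^n$, that meet $\{w>k\}\cap B_R$. Let $R\ge\ell$ and $k\ge\delta$. Take $\eta\in C_c^\infty(B_{3R})$ with $0\le\eta\le1$, $\eta=1$ on $B_{2R}$ and $|D\eta|\le2/R$. Property (c) is invariant under translations, so it holds for $H$. Testing with $\eta(w-k)_+$ and using (b), we obtain
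\[
\int_{B_{2R}\cap\{w>k\}}H\cdot Dw\dd y\le\frac cR\int_{B_{3R}\cap\{w>k\}}|H|\dd y\le\frac cR\,\mathcal N(k,3R).
\]
In each cube counted by $\mathcal N(k+\delta,R)$ pick a point $x\in B_R$ with $w(x)>k+\delta$. The balls $B_\ell(x)$ lie in $B_{2R}$ and have bounded overlap. Thus \eqref{eq:lower} yields
\[
\mathcal N(k+\delta,R)\le\frac cR\,\mathcal N(k,3R).
\]
Applying this $n+1$ times, we get
\[
\mathcal N\big((n+2)\delta,R\big)\le cR^{-n-1}\mathcal N(\delta,3^{n+1}R)\le c/R.
\]
The left-hand side is at least $1$ for large $R$, a contradiction.
\end{proof}

\subsection{The a priori estimate}
For a ball $B$ we write $d_B(x):=\dist(x,\partial B)$. The qualitative assumptions on $q$ and $u$ below will be removed by approximation.

\begin{proposition}\label{prop:apriori}
Assume that $q>n/(1-\theta)$. Let $B\subset\Omega$ be a ball of radius at most $1$, and let $\mu$ be $(M,r_0)$-admissible. If $u\in W^{1,q}(B)$ solves \eqref{eq:mu} in $B$ and $|u|\le M$, then
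\[
|u(x)-u(y)|\le\nr{y-x}_{x,s}+T_0\big(d_B(x)s\big)^{-\gamma}\qquad\text{for }x,y\in B,\ s\ge1,
\]
where $T_0=T_0(\data,M,r_0)$.
\end{proposition}

\begin{proof}
By Morrey's embedding, $u\in C^{0,\theta}(\overline B)$. By \eqref{eq:crude}, the equation can be tested with functions from $W^{1,q}_0(B)$. Since $\nr{y}_{x,s}\ge s|y|$ and $a\tau^\theta-s\tau\le c(a)s^{-\gamma}$ for $a,\tau\ge0$, the number
\[
T:=\sup_{x,y\in B,\ s\ge1}\big(d_B(x)s\big)^\gamma\big(|u(x)-u(y)|-\nr{y-x}_{x,s}\big)
\]
is finite. Suppose that the proposition fails. Then there is a sequence of objects $(\Omega,\Phi,A,B,\mu,u)$, all with the same $\data,M,r_0$, for which $T=T_j\to\infty$. We do not display the index $j$ on these six objects, and we pass to subsequences freely. Constants denoted by $c$ are independent of $j$ and of the parameters $R,\sigma$ used below.

\smallskip
\noindent\textit{Step 1: choice of the scale.} Pick $x_j,y_j,s_j$ at which the expression defining $T_j$ is at least $T_j/2$. Put
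\[
d_j:=d_B(x_j),\qquad \lambda_j:=\lambda(x_j,s_j),\qquad t_j:=|u(x_j)-u(y_j)|-\nr{y_j-x_j}_{x_j,s_j}.
\]
Then $0<t_j\le2M$, $d_j\le1$ and $(d_js_j)^\gamma t_j\ge T_j/2$. Therefore
\begin{equation}\label{eq:infty}
d_js_j\to\infty,\qquad s_j\to\infty,\qquad t_js_j^\gamma\to\infty .
\end{equation}
If $|x-x_j|\le d_j/2$, $y\in B$ and $\sigma s_j\ge1$, the definition of $T_j$ gives
\begin{equation}\label{eq:two}
|u(x)-u(y)|\le\nr{y-x}_{x,\sigma s_j}+2^{1+\gamma}t_j\sigma^{-\gamma}.
\end{equation}
By \eqref{eq:scale},
\begin{equation}\label{eq:sigma}
\nr{\cdot}_{x_j,\sigma s_j}\le c(\sigma^{p/q}+\sigma^{q/p})\nr{\cdot}_{x_j,s_j}\qquad\text{for all }\sigma>0.
\end{equation}
Fix $\sigma$ so small that the factor in \eqref{eq:sigma} is at most $1/2$, and take $x=x_j$, $y=y_j$ in \eqref{eq:two}. For large $j$ we get
\begin{equation}\label{eq:yj}
\nr{y_j-x_j}_{x_j,s_j}\le ct_j.
\end{equation}

\smallskip
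\noindent\textit{Step 2: affine normalization.} By John's ellipsoid theorem there are invertible matrices $S_j$ such that
\[
|z|\le\nr{S_jz}_{x_j,s_j}\le\sqrt n\,|z|,\qquad\text{that is,}\qquad \overline B_1\subset S_j^{\top}K(x_j,s_j)\subset\overline B_{\sqrt n}.
\]
Let $X_j(z):=x_j+t_jS_jz$. By \eqref{eq:eucl},
\begin{equation}\label{eq:near}
|X_j(z)-x_j|\le2M\sqrt n\,|z|/s_j.
\end{equation}
Hence, for each $R$, we have $X_j(B_R)\subset B_{d_j/2}(x_j)$ for large $j$. Define
\[
v_j(z):=\frac{u(X_j(z))-u(x_j)}{t_j},\quad
\Phi_j(z,\xi):=\frac{\Phi(X_j(z),S_j^{-\top}\xi)}{\lambda_j},\quad
A_j(z,\xi):=\frac{S_j^{-1}A(X_j(z),S_j^{-\top}\xi)}{\lambda_j}.
\]
The pair $(\Phi_j,A_j)$ satisfies \eqref{eq:pq}--\eqref{eq:mono} with unchanged constants, and
\[
-\diver A_j(z,Dv_j)=\nu_j,\qquad \nu_j(\cdot):=\frac{t_j\,\mu(X_j(\cdot))}{\lambda_j|\det(t_jS_j)|}.
\]
The set $\{\Phi_j(0,\cdot)\le1\}$ lies between $\overline B_1$ and $\overline B_{\sqrt n}$. Fix $R\ge1$ and note that $R\lambda_j\le\lambda(x_j,Rs_j)\le LR^q\lambda_j$. In view of \eqref{eq:near}, we may apply Lemma~\ref{lem:comp} and \eqref{eq:VA1} at the level $Rs_j$. We obtain
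\begin{gather}
\Phi_j(z,\xi)\approx\Phi_j(0,\xi)\quad\text{if }|z|\le R,\ \ 1\le\Phi_j(0,\xi)\le R,\ \ j\text{ is large},\label{eq:frozen1}\\
\sup_{|z|\le R,\ |\xi|\le R}|A_j(z,\xi)-A_j(0,\xi)|\to0.\label{eq:frozen2}
\end{gather}
In particular $\Phi_j(z,\xi)\approx1$ for $|\xi|=1$. So, for large $j$, the inequalities \eqref{eq:crude}--\eqref{eq:young} hold for $(\Phi_j,A_j)$ on $B_R$, with constants independent of $R$.

\smallskip
\noindent\textit{Step 3: the measures disappear.} We show that $|\nu_j|(B_R)\to0$ for every $R\ge1$. The function $\tau\mapsto\tau^{-\gamma}(\lambda_j/\lambda(x_j,\tau))^{1/p}$ is continuous and tends to $\infty$ as $\tau\to0$. For large $j$ its value at $s_j$ is $s_j^{-\gamma}\le t_j$. Thus there is $s_j'\in(0,s_j]$ such that
\[
t_j=(s_j')^{-\gamma}\Lambda_j^{1/p},\qquad\Lambda_j:=\lambda_j/\lambda(x_j,s_j').
\]
By \eqref{eq:scale}, $t_js_j^\gamma\le c\Lambda_j^{(1+\gamma)/p}$, so $\Lambda_j\to\infty$ by \eqref{eq:infty}. Since $t_j\le2M$, also $s_j'\to\infty$.

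Let $G_j:=t_jS_jB_R$. If $\nr{y}_{x_j,s_j'}<(s_j')^{-\gamma}/c$, then $\nr{y}_{x_j,s_j}<t_j$ by \eqref{eq:scale}, and hence $y\in G_j$. Moreover $G_j\subset B_{cR/s_j'}$ by \eqref{eq:near}. Lemma~\ref{lem:cover} at the level $s_j'$ gives, for large $j$,
\[
|\nu_j|(B_R)\le c(R)\,\frac{t_j}{\lambda_j}\,(s_j')^\gamma\lambda(x_j,s_j')=c(R)\,\Lambda_j^{1/p-1}\to0.
\]

\smallskip
\noindent\textit{Step 4: compactness.} Fix $R$ and $\sigma$. By \eqref{eq:two}, \eqref{eq:comp2} and \eqref{eq:sigma}, for large $j$,
\begin{equation}\label{eq:modulus}
|v_j(z)-v_j(z')|\le c(\sigma^{p/q}+\sigma^{q/p})|z-z'|+c\sigma^{-\gamma}\qquad\text{for }z,z'\in B_R.
\end{equation}
Since $v_j(0)=0$ and $\sigma$ can be taken large, the Arzel\`a--Ascoli theorem gives $v_j\to v$ locally uniformly in $\rn$. The limit satisfies \eqref{eq:modulus} for all $z,z'\in\rn$ and all $\sigma>0$. Large $\sigma$ gives uniform continuity and small $\sigma$ gives sublinear growth, so $v$ has property (a) of Proposition~\ref{prop:liou}. The points $z_j:=X_j^{-1}(y_j)$ are bounded by \eqref{eq:yj}, and $|v_j(z_j)|\ge1$. Hence \emph{$v$ is not constant}.

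Put $F_j:=A_j(\cdot,Dv_j)$. Given $z_0\in\rn$, take a standard cut-off function $\eta$ between $B_1(z_0)$ and $B_2(z_0)$, and test with $\eta^q(v_j-v_j(z_0))$. Use the first inequality in \eqref{eq:young}, with $\beta$ a small multiple of $\eta$, together with \eqref{eq:modulus} and Step~3. This gives
\begin{equation}\label{eq:cacc}
\limsup_{j\to\infty}\int_{B_1(z_0)}\Phi_j(z,Dv_j)\dd z\le c,
\end{equation}
with $c$ independent of $z_0$. By \eqref{eq:crude} we may assume that
\[
Dv_j\rightharpoonup Dv\ \text{ in }L^p_{\rm loc},\qquad F_j\rightharpoonup F\ \text{ in }L^{q'}_{\rm loc},\qquad
F_j\cdot Dv_j\dd z\overset{*}{\rightharpoonup}\mathfrak e,
\]
where $\mathfrak e$ is a non-negative measure with $\mathfrak e(B_1(z_0))\le c$ for all $z_0$. We have $F_j\cdot Dv_j=\diver(v_jF_j)+v_j\nu_j$, and $v_j$ converges locally uniformly. Therefore
\begin{equation}\label{eq:divcurl}
\diver F=0,\qquad \mathfrak e=\diver(vF)\qquad\text{in the sense of distributions.}
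\end{equation}
The convex functions $\Phi_j(0,\cdot)$ are locally bounded uniformly in $j$. We may assume that they converge locally uniformly to a function $\Psi$. It is convex and even, satisfies \eqref{eq:pq}, and vanishes only at $0$.

\smallskip
\noindent\textit{Step 5: the limit problem.} Let $e$ be the density of the absolutely continuous part of $\mathfrak e$. Let $\ell\le\Psi$ be affine. For $z\in B_R$ and large $j$ we have
\[
\ell(\xi)\le c(1+\Phi_j(z,\xi))\qquad\text{for all }\xi\in\rn,
\]
with $c$ independent of $\ell$ and $R$. Indeed, outside a ball depending on $\ell$ this follows from \eqref{eq:crude} and $p>1$, and inside that ball it follows from \eqref{eq:frozen1}. Insert $\xi=Dv_j$, use $\Phi_j(z,Dv_j)\le LF_j\cdot Dv_j$, and pass to the limit. We get $\ell(Dv)\le c(1+e)$ a.e., and we can take the supremum over countably many $\ell$. In the same way we pass to the limit in $\pm F_j\cdot\xi\le L(\Phi_j(z,Dv_j)+\Phi_j(z,\xi))$ for $\xi\in\mathbb Q^n$. Thus, at almost every point,
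\begin{equation}\label{eq:limgrowth}
\Psi(Dv)\le c(1+e),\qquad |F\cdot\xi|\le c\big(1+e+\Psi(\xi)\big)\quad\text{for all }\xi\in\rn.
\end{equation}
This gives (b).

For $\phi$ as in (c) we have $\int F\cdot D\phi_\delta=0$ by \eqref{eq:divcurl}. Jensen's inequality gives $\Psi(D\phi_\delta)\le(\Psi(D\phi))_\delta$. So \eqref{eq:limgrowth} and Vitali's theorem yield (c). Taking $\phi=\zeta v$ with $\zeta\in C_c^\infty(\rn)$ and comparing with \eqref{eq:divcurl}, we find that $\mathfrak e=F\cdot Dv\dd z$.

It remains to check (d). The map $A_j(0,\cdot)$ is continuous and monotone, and it vanishes at $0$. Hence $\mathrm{id}+A_j(0,\cdot)$ is a bijection of $\rn$ with a $1$-Lipschitz inverse $P_j$, and $P_j(0)=0$, see \cite{Mi}. We may assume that $P_j\to P$ locally uniformly. For $w\in\rn$, \eqref{eq:frozen2} shows that $A_j(z,P_j(w))\to w-P(w)$ locally uniformly in $z$. We pass to the limit in
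\[
\big(F_j-A_j(z,P_j(w))\big)\cdot\big(Dv_j-P_j(w)\big)\ge0.
\]
Since $\mathfrak e=F\cdot Dv\dd z$, the result is
\[
\big(F(z)-w+P(w)\big)\cdot\big(Dv(z)-P(w)\big)\ge0.
\]
Outside one null set of points $z$, this holds for all $w\in\mathbb Q^n$, and then for all $w\in\rn$. The choice $w=Dv(z)+F(z)$ gives $Dv(z)=P(w)$. Consequently
\[
\big(Dv(z),F(z)\big)=\lim_{j\to\infty}\big(\xi_j,A_j(0,\xi_j)\big),\qquad\xi_j:=P_j(w).
\]
Now (d) follows from \eqref{eq:mono} for $(\Phi_j(0,\cdot),A_j(0,\cdot))$.

By Proposition~\ref{prop:liou}, $v$ is constant. This contradicts Step~4.
\end{proof}

\subsection{Regularized problems}
Fix $m>\max\{q,2,n/(1-\theta)\}$. For $0<\ve\le1$ let
\[
\Phi^\ve(x,\xi):=\Phi(x,\xi)+\ve|\xi|^m,\qquad A^\ve(x,\xi):=A(x,\xi)+\ve|\xi|^{m-2}\xi .
\]
We keep the solutions bounded by switching off the measure where they are large. To this end let $\chi(\tau):=\min\{1,(1-\tau)_+\}$.

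\begin{lemma}\label{lem:reg}
Let $\mu$ be $(M,r_0)$-admissible, let $U\subset\Omega$ be open, and let $g$ be Lipschitz on $\overline U$ with $|g|\le M_0$. For each $\ve\in(0,1]$ there is $v\in g+W^{1,m}_0(U)$ such that $|v|\le M_0+1$ and
\begin{equation}\label{eq:regular}
-\diver A^\ve(x,Dv)=\mu_v:=\chi(v-M_0)\mu^+-\chi(-v-M_0)\mu^-\qquad\text{in }U.
\end{equation}
For every ball $B\subset U$ of radius at most $1$,
\begin{equation}\label{eq:uniform}
|v(x)-v(y)|\le c\nr{y-x}_{x,s}+c\big(d_B(x)s\big)^{-\gamma}\qquad\text{for }x,y\in B,\ s\ge1.
\end{equation}
The constant $c=c(\data,m,M,M_0,r_0)$ does not depend on $\ve$.
\end{lemma}

\begin{proof}
Since $W^{1,m}_0(U)$ embeds into $C(\overline U)$ and $\chi$ is bounded, continuous and non-increasing, the operator $w\mapsto-\diver A^\ve(x,Dg+Dw)-\mu_{g+w}$ is continuous, monotone and coercive on $W_0^{1,m}(U)$. The Browder--Minty theorem provides $v$. Testing with $(v-M_0-1)_+$ and $(-v-M_0-1)_+$ gives $|v|\le M_0+1$.

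We mark the objects associated with $\Phi^\ve$ by a superscript $\ve$. The pair $(\Phi^\ve,A^\ve)$ satisfies \eqref{eq:A0}--\eqref{eq:mono} with exponents $p,m$ and constants independent of $\ve$. We have $\lambda^\ve(x,s)=\lambda(x,s)+\ve s^m$, and we claim that
\begin{equation}\label{eq:Keps}
K^\ve(x,s)\subset K(x,2s).
\end{equation}
Let $\xi\in K^\ve(x,s)$. If $\ve s^m\le\lambda(x,s)$, then $\Phi(x,\xi)\le2\lambda(x,s)\le\lambda(x,2s)$. Otherwise $|\xi|^m\le2s^m$. This proves \eqref{eq:Keps}.

It follows that $A^\ve$ satisfies \eqref{eq:VA1} with $L2^q\omega_{2R}(2s)$ in place of $\omega_R(s)$, and that $\nr{\cdot}^\ve_{x,s}\le c\nr{\cdot}_{x,s}$. The latter inequality allows us to apply Lemma~\ref{lem:cover} to $G=Q^\ve(x,r)-x\subset B_r$, with $s=r^{\theta-1}$. For $r$ below a threshold independent of $\ve$ we get
\[
|\mu_v|\big(Q^\ve(x,r)\big)\le cMr^{-\theta}\lambda(x,s)|Q^\ve(x,r)|\le cM\cJ^\ve(x,r).
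\]
Proposition~\ref{prop:apriori} for $(\Phi^\ve,A^\ve)$ now gives \eqref{eq:uniform}.
\end{proof}

\begin{remark}\label{rem:compact}
By \eqref{eq:eucl}, the functions satisfying \eqref{eq:uniform} with a fixed $c$ are locally equicontinuous in $B$. The inequality is preserved under pointwise limits. With $s=r^{\theta-1}$ it gives $|v(y)-v(x)|\le c(1+d_B(x)^{-\gamma})r^\theta$ for $y\in Q(x,r)\cap B$. So it implies $v\in\CP(B)$.
\end{remark}

\subsection{Proof of Theorem \ref{T2}}
\textit{Sufficiency of \eqref{eq:frost}.} Let $B\Subset\Omega$ be a ball of radius at most $1$, and let $|u|\le M_0$ a.e.\ near $\overline B$. We replace $\mu$ by its restriction to $\overline B$, which is admissible. Let $g_k:=u_{1/k}$ for large $k$. Choose $\ve_k\in(0,1]$ with $\ve_k\int_B|Dg_k|^m\to0$, and let $v_k$ be given by Lemma~\ref{lem:reg} for $U=B$, $g_k$ and $\ve_k$.

By \eqref{eq:crude}, both \eqref{eq:mu} and \eqref{eq:regular} can be tested with $v_k-g_k\in W_0^{1,m}(B)$. The factor $\chi(v_k-M_0)$ differs from $1$ only where $v_k>g_k$. The factor $\chi(-v_k-M_0)$ differs from $1$ only where $v_k<g_k$. Hence $\int_B(v_k-g_k)\dd(\mu_{v_k}-\mu)\le0$. Since $|\xi|^{m-2}\xi\cdot(\xi-z)\ge-|z|^m$, subtracting the two equations gives
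\[
\int_B\big(A(x,Dv_k)-A(x,Du)\big)\cdot(Dv_k-Dg_k)\dd x\le\ve_k\int_B|Dg_k|^m\dd x\to0.
\]
By Lemma~\ref{lem:dens}, $\int_B\Phi(x,Dg_k-Du)\to0$. Using \eqref{eq:growth} and \eqref{eq:young}, we first deduce that $\int_B\Phi(x,Dv_k)$ is bounded. Using \eqref{eq:young} again, we can then replace $Dg_k$ by $Du$ on the left-hand side with an error $o(1)$. Now \eqref{eq:mono} yields $\int_B\Phi(x,Dv_k-Du)\to0$. By \eqref{eq:small} and Poincar\'e's inequality for $v_k-g_k$, we get $v_k\to u$ in $L^1(B)$. By Remark~\ref{rem:compact}, $u$ has a representative in $\CP(B)$. The ball $B$ was arbitrary.

\smallskip
\noindent\textit{Necessity of \eqref{eq:frost}.} Let $\mu\ge0$ and $u\in\CP(\Omega)$. Let $x\in Z$, let $r$ be small, and take $\eta$ from Lemma~\ref{lem:geom}(ii). On $\supp\eta$ we have $|u-u(x)|\le t:=cr^\theta$, with $c$ independent of $x$ and $r$. The function $\phi:=\eta^q(2-(u-u(x))/t)$ satisfies $\eta^q\le\phi\le3\eta^q$, and it is a valid test function by Remark~\ref{rem:test}. Hence
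\begin{align*}
\mu(Q(x,r))&\le\frac1t\int_\Omega\Big(3q\,\eta^{q-1}|A(y,Du)\cdot tD\eta|-L^{-1}\eta^q\Phi(y,Du)\Big)\dd y\\
&\le\frac ct\int_\Omega\Phi(y,tD\eta)\dd y\le c\cJ(x,r).
\end{align*}
Here we used \eqref{eq:young} with $\beta=\eta/(3qL)$.\qed

\section{Removable sets}\label{sec:rem}

\subsection{An auxiliary result}
In this subsection only \eqref{eq:A0} and \eqref{eq:pq} are assumed, and maps take values in $\R^N$, $N\ge1$. For a continuous map $u$ with components in $\WP(U)$ we put $e:=\sum_{\alpha=1}^N\Phi(\cdot,Du^\alpha)$. We call $(u,F)$ a \emph{solution pair} in $U$ if $F:U\to\R^{N\times n}$ is measurable,
\begin{equation}\label{eq:pair}
F:Du\ge e/L,\qquad |Fz|\le L\big(e+\Phi(\cdot,z)\big)\quad\text{for all }z\in\rn,
\end{equation}
and $\int_UF:D\phi\dd x=0$ for $\phi=\zeta b$ and $\phi=\zeta u$, where $b\in\R^N$ and $\zeta$ is any Lipschitz function with compact support in $U$.

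\begin{proposition}\label{prop:suff}
Let $E\subset\Omega$ be relatively closed, let $u\in C(\Omega;\R^N)$, and let $(u,F)$ be a solution pair in $\Omega\setminus E$. Suppose that for each compact $Z\subset E$ and each $\ve>0$ there are finitely many Lipschitz functions $0\le\eta_i\le1$ with compact support in $\Omega$, and positive numbers $t_i\ge\diam u(\supp\eta_i)$, such that
\begin{equation}\label{eq:cheap}
Z\subset\bigcup_{i\ge1}\operatorname{int}\{\eta_i=1\},\qquad
\sum_{i\ge1}\int_\Omega\big(t_i^{-1}\Phi(x,t_iD\eta_i)+|D\eta_i|\big)\dd x\le\ve .
\end{equation}
Then $|E|=0$ and $(u,F)$ is a solution pair in $\Omega$.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. Let $Z:=E\cap\supp\zeta$ and $\ve\le1$, and take $\eta_i,t_i$ as in \eqref{eq:cheap}. Choose $b_i\in u(\supp\eta_i)$. In addition, put $\eta_0:=1$, $b_0:=0$ and $t_0:=1+\max_{\supp\zeta}|u|$. Define
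\[
\Theta:=\sum_{i\ge1}\eta_i^q,\qquad \psi:=\zeta(1-\Theta)_+,\qquad W:=\sum_{i\ge0}\eta_i^q\,\frac{u-b_i}{t_i}.
\]
The function $\psi$ has compact support in $\Omega\setminus E$. On $\{\psi>0\}$ we have $|W|\le1+\Theta\le2$, however much the supports of the $\eta_i$ overlap. On the same set,
\[
|FD\psi|\le|FD\zeta|+q\sum_{i\ge1}\eta_i^{q-1}|FD\eta_i|.
\]
Consider the finite quantities
\[
I:=\sum_{i\ge0}\frac1{t_i}\int(\psi\eta_i)^qe\dd x,\qquad Y:=\sum_{i\ge1}\int(\psi\eta_i)^{q-1}|FD\eta_i|\dd x .
\]
The map $\psi^qW$ is a finite sum of valid test maps. Testing with it and using \eqref{eq:pair}, we get
\[
I\le c\int\psi^{q-1}|FD\zeta|\dd x+cY.
\]
As in \eqref{eq:young}, for $a\in[0,1]$, $t>0$ and $\beta\in(0,1]$ we have
\[
a^{q-1}|Fz|\le t^{-1}\big(\beta a^qe+c\beta^{1-q}\Phi(x,tz)\big).
\]
Therefore
\[
Y\le\beta I+c\beta^{1-q}\ve,\qquad \int\psi^{q-1}|FD\zeta|\dd x\le\beta I+c\beta^{1-q}t_0^{-1}\int\Phi(x,t_0D\zeta)\dd x .
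\]
A small fixed $\beta$ shows that $I$ is bounded independently of $\ve$. Since $\beta$ is arbitrary in the estimate for $Y$, it follows that $Y\to0$ as $\ve\to0$.

By \eqref{eq:cheap} and Poincar\'e's inequality, $\Theta\to0$ in $W^{1,1}_0(\Omega)$. Along a sequence, also $\Theta\to0$ a.e. Since $\Theta\ge1$ on $Z$, we get $|Z|=0$. Fatou's lemma, applied to the term $i=0$ of $I$, gives $\zeta^qe\in L^1$. Hence $\zeta^q|Du|\in L^1$, and $\psi^qu\to\zeta^qu$ in $W^{1,1}$. As $\zeta$ was arbitrary, $|E|=0$ and the components of $u$ belong to $\WP(\Omega)$. By \eqref{eq:pair}, $F$ and $F:Du$ are locally integrable in $\Omega$.

Finally, let $\phi$ be one of the test maps in the definition of a solution pair in $\Omega$. Choose $\zeta=1$ near $\supp\phi$. Testing with $\psi^q\phi$ gives
\[
\Big|\int\psi^qF:D\phi\dd x\Big|\le c\nr{\phi}_{L^\infty}Y.
\]
We let $\ve\to0$ and conclude by dominated convergence.
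\end{proof}

\begin{remark}\label{rem:CK}
Let $\Phi=\vp(x,|\xi|)$ and $0<\theta\le1$, and suppose that $|u(x)-u(y)|\le c|x-y|^\theta$ for $x\in E$, $y\in\Omega$. Take standard cut-off functions and $t_i=cr_i^\theta$. Then \eqref{eq:cheap} holds as soon as each compact subset of $E$ can be covered by small balls $B_{r_i}(x_i)$ with
\[
\sum_ir_i^{-\theta}\int_{B_{2r_i}(x_i)}\vp(x,r_i^{\theta-1})\dd x
\]
arbitrarily small. Under the assumptions of \cite{CK} these terms are comparable to \eqref{eq:CKgauge}. So Proposition~\ref{prop:suff} contains \cite[Theorem~1]{CK} and extends it to systems.
\end{remark}

\subsection{Proof of Theorem \ref{T1}}
\textit{Sufficiency.} Let $\cH(E)=0$, and let $u\in\CP(\Omega)$ solve \eqref{eq:main} in $\Omega\setminus E$. By \eqref{eq:growth} and Remark~\ref{rem:test}, $(u,A(\cdot,Du))$ is a solution pair in $\Omega\setminus E$. Let $Z\subset E$ be compact. We cover it by finitely many sets $Q(x_i,r_i)$ that meet $Z$, with both $\max_ir_i$ and $\sum_i\cJ(x_i,r_i)$ as small as we wish. The centres $x_i$ lie in a fixed compact subset of $\Omega$. Take $\eta_i$ from Lemma~\ref{lem:geom}(ii). Then $\diam u(\supp\eta_i)\le t_i:=cr_i^\theta$, with $c$ independent of the cover. The sum in \eqref{eq:cheap} is at most $c\sum_i\cJ(x_i,r_i)$. By Proposition~\ref{prop:suff}, $u$ is a solution in $\Omega$.

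\smallskip
\noindent\textit{Necessity.} Let $\cH(E)>0$. Since $E$ is a countable union of compact sets, one of them has positive measure. Lemma~\ref{lem:frostman} provides an admissible measure $\mu\ge0$, $\mu\ne0$, supported in $E$. Let $v^\ve\in W^{1,m}_0(\Omega)$ be given by Lemma~\ref{lem:reg} with $U=\Omega$, $g=0$ and $M_0=0$. Then $|v^\ve|\le1$ and $-\diver A^\ve(x,Dv^\ve)=\chi(v^\ve)\mu$. Testing with $v^\ve$, we get
\begin{equation}\label{eq:energy}
\int_\Omega\big(\Phi(x,Dv^\ve)+\ve|Dv^\ve|^m\big)\dd x\le L\int_\Omega\chi(v^\ve)\dd\mu\le L\mu(\Omega).
\end{equation}
By Remark~\ref{rem:compact}, along a sequence $\ve\to0$ the functions $v^\ve$ converge locally uniformly and weakly in $W_0^{1,p}(\Omega)$ to some $v\in\CP(\Omega)$. By lower semicontinuity, $\Phi(\cdot,Dv)\in L^1(\Omega)$.

We next show that the gradients converge. Let $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, and test with $\zeta(v^\ve-v_\delta)$. The fields $A^\ve(\cdot,Dv^\ve)$ are bounded in $L^1$, so
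\[
\limsup_{\ve\to0}\int_\Omega\zeta A(x,Dv^\ve)\cdot(Dv^\ve-Dv_\delta)\dd x\le c\max_{\supp\zeta}|v-v_\delta|.
\]
Let $\delta\to0$. By Lemma~\ref{lem:dens}, \eqref{eq:young} and \eqref{eq:energy},
\[
\limsup_{\ve\to0}\int_\Omega\zeta A(x,Dv^\ve)\cdot(Dv^\ve-Dv)\dd x\le0.
\]
Moreover, $\int_\Omega\zeta A(x,Dv)\cdot(Dv^\ve-Dv)\dd x\to0$. Indeed, on $\{|Dv|\le k\}$ the field $A(\cdot,Dv)$ is bounded, so weak convergence applies. By the second inequality in \eqref{eq:young}, the integral over $\{|Dv|>k\}$ tends to $0$ as $k\to\infty$, uniformly in $\ve$. Now \eqref{eq:mono} gives $\int_\Omega\zeta\Phi(x,Dv^\ve-Dv)\dd x\to0$. Thus $Dv^\ve\to Dv$ a.e.\ along a subsequence.

By \eqref{eq:crude} and \eqref{eq:energy}, $A(\cdot,Dv^\ve)\rightharpoonup A(\cdot,Dv)$ in $L^{q'}$ and $\ve|Dv^\ve|^{m-1}\to0$ in $L^1$. Consequently
\[
-\diver A(x,Dv)=\chi(v)\mu\qquad\text{in }\Omega .
\]
If $\chi(v)\mu$ were zero, the first inequality in \eqref{eq:energy} would give $Dv=0$, and hence $v=0$. But then $\chi(v)\mu=\mu\ne0$, a contradiction. So $v\in\CP(\Omega)$ solves \eqref{eq:main} in $\Omega\setminus E$ and not in $\Omega$. The set $E$ is not removable.\qed

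\begin{thebibliography}{99}

\bibitem{BC} M. Borowski, I. Chlebicka, Modular density of smooth functions in inhomogeneous and fully anisotropic Musielak--Orlicz--Sobolev spaces, \emph{J. Funct. Anal.} 283 (2022).

\bibitem{BB} P. Bousquet, L. Brasco, Lipschitz regularity for orthotropic functionals with nonstandard growth conditions, \emph{Rev. Mat. Iberoam.} 36 (2020), 1989--2032.

\bibitem{BBL} P. Bousquet, L. Brasco, C. Leone, Singular orthotropic functionals with nonstandard growth conditions, \emph{Rev. Mat. Iberoam.} 40 (2024).

\bibitem{Ca} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, Princeton, 1967.

\bibitem{CL} S. Challal, A. Lyaghfouri, Removable sets for $A$-harmonic functions, \emph{Z. Anal. Anwend.} 30 (2011).

\bibitem{CDF} I. Chlebicka, C. De Filippis, Removable sets in non-uniformly elliptic problems, \emph{Ann. Mat. Pura Appl.} 199 (2020); arXiv:1901.03412.

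\bibitem{CGZ} I. Chlebicka, F. Giannetti, A. Zatorska-Goldstein, Wolff potentials and local behavior of solutions to elliptic problems with Orlicz growth and measure data, \emph{Adv. Calc. Var.} 17 (2024).

\bibitem{CGSW} I. Chlebicka, P. Gwiazda, A. \'Swierczewska-Gwiazda, A. Wr\'oblewska-Kami\'nska, \emph{Partial differential equations in anisotropic Musielak--Orlicz spaces}, Springer, Cham, 2021.

\bibitem{CK} I. Chlebicka, A. Karppinen, Removable sets in elliptic equations with Musielak--Orlicz growth, \emph{J. Math. Anal. Appl.} 501 (2021); arXiv:2001.06726.

\bibitem{Ga} J. Garnett, Positive length but zero analytic capacity, \emph{Proc. Amer. Math. Soc.} 24 (1970), 696--699.

\bibitem{Gi} M. Giaquinta, Growth conditions and regularity, a counterexample, \emph{Manuscripta Math.} 59 (1987), 245--248.

\bibitem{HO} P. H\"ast\"o, J. Ok, Maximal regularity for local minimizers of non-autonomous functionals, \emph{J. Eur. Math. Soc.} 24 (2022), 1285--1334.

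\bibitem{Ho} J. D. Howroyd, On dimension and on the existence of sets of finite positive Hausdorff measure, \emph{Proc. London Math. Soc.} 70 (1995), 581--604.

\bibitem{KZ} T. Kilpel\"ainen, X. Zhong, Removable sets for continuous solutions of quasilinear elliptic equations, \emph{Proc. Amer. Math. Soc.} 130 (2002), 1681--1688.

\bibitem{Ly} A. Lyaghfouri, Removable sets for H\"older continuous $p(x)$-harmonic functions, arXiv:1101.0418.

\bibitem{Ma} P. Marcellini, Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions, \emph{J. Differential Equations} 90 (1991), 1--30.

\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{Mi} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962), 341--346.

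\bibitem{NSS} Yu. V. Namlyeyeva, A. E. Shishkov, I. I. Skrypnik, Isolated singularities of solutions of quasilinear anisotropic elliptic equations, \emph{Adv. Nonlinear Stud.} 6 (2006), 617--641.

\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations, \emph{Acta Math.} 111 (1964), 247--302.

\bibitem{Si} L. Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.

\end{thebibliography}

\end{document}
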